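# A short proof that doubly fair parity games reduce to parity games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hausmann, Piterman, Sağlam and Schmuck reduced fair parity/parity games, in which both players have transition-fairness obligations, to ordinary parity games. We give a short correctness proof for the same reduction, with the same bounds. A minimal-counterexample argument lets us assume that the opponent treats all copies of a vertex alike. The hard case of the original proof then does not arise, and one argument serves both players.

## 1. The theorem and what is new

Write $[m]=\{1,\dots,m\}$. There are two players, $\exists$ and $\forall$. Even numbers are *good for* $\exists$, and odd numbers are good for $\forall$. A play of a parity game is won by the player for whom the largest priority seen infinitely often is good.

A *fair parity/parity game* $G$ consists of:

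- a directed graph $(V,E)$ with $n$ vertices and no dead ends, each vertex being owned by one player;
- a set $F\subseteq E$ of *fair edges*;
- two functions $\lambda:V\to[2k]$ and $\Gamma:V\to[d]$.

The owner of the current vertex chooses the next edge. A player is *fair in* a subgraph $D$ if $D$ contains every edge of $F$ that leaves a vertex of $D$ owned by that player. We say that $D$ *favours*

- the fair player, if exactly one player is fair in $D$;
- the player for whom $\max\lambda(D)$ is good, if both are fair;
- the player for whom $\max\Gamma(D)$ is good, if neither is fair.

A play is won by the player favoured by the subgraph of edges that it traverses infinitely often.

**Theorem 1** (Hausmann, Piterman, Sağlam and Schmuck [1, 2]). *The parity game $G'$ of Section 2 has at most $6nd(k+2)$ nodes, including the base nodes $V\times[d]\times\{\exists,\forall\}$, and its priorities lie in $[2k+2+d]$. For every $v\in V$, a player wins $G$ from $v$ if and only if that player wins $G'$ from $(v,1,\exists)$.*

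### Previous work

The gadgets in $G'$ descend from those of Chatterjee, Jurdziński and Henzinger for stochastic parity games [3]. Games with fairness for only one player are treated in [4, 5, 6]. Theorem 1 appeared in [1] and is proved in full in [2]. I know of no other proof.

The difficulty is that each vertex of $G$ has many copies in $G'$. A fair opponent must eventually take each fair edge, but need not take it at the copy where this would help the winner of $G'$.

The proof in [2] normalises a winning strategy of $G'$, transfers it to $G$, and distinguishes three kinds of play. The difficulty occurs in the third kind. It is resolved by an infinite sequence of cycle insertions and memory changes on a pair of plays, governed by a list of invariants and followed by three further cases.

### What is new

The new ingredient is Lemma 3, an elementary statement whose proof uses nothing specific to fairness or priorities. It reduces the theorem to a check on finite strongly connected graphs in which the opponent uses the same edges at every copy of a vertex.

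This check, Lemma 4, adapts the arguments for the two easy cases of [2]. In particular, restricting the opponent's bids and deleting the most expensive edges are ideas taken from there. The normalisation lemmas, the transfer of strategies and the whole third case are no longer needed.

We use two classical facts, both also used in [2], and no other results.

- **(F1)** From each node of a finite parity game, one player has a positional winning strategy [7].
- **(F2)** From each vertex of a finite game with an $\omega$-regular winning condition, one player has a winning strategy, which can be taken to have finite memory [8]. In particular, $G$ is determined.

A *bottom component* of a directed graph is a strongly connected component that no edge leaves. Every nonempty finite graph has one. If the graph has no dead ends, neither does the component.

## 2. The reduction

We describe the game $G'$ of [2] as a sequence of auctions.

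A base node $(v,p,b)$ belongs to the owner of $v$ and has priority $\lambda(v)$. A *round* leads from it to the next base node. Each round selects an edge $(v,w)\in E$ and has a *price*.

If no fair edge leaves $v$, the round is a single move. The owner selects any edge leaving $v$, and the price is $0$.

Otherwise the owner first *bids* a number $c$. The bids of $\exists$ are $1,3,\dots,2k+1$, and the bids of $\forall$ are $0,2,\dots,2k+2$. To make one's highest bid is to *insist*. The opponent gives one of two answers.

- **Accept**, allowed unless $c=0$. The price is $c$, and the owner selects any edge leaving $v$.
- **Raise**, allowed unless the owner insisted. The price is $c+1$, and the opponent selects any *fair* edge leaving $v$.

So the price of an auction is always good for the player who does not select the edge.

A round is a *reset* if $\exists$ insists and $b=\forall$. The next base node is $(w,p',b')$, where
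$$
p'=\begin{cases}\Gamma(v)&\text{in a reset,}\\ \max(p,\Gamma(v))&\text{otherwise,}\end{cases}
\qquad
b'=\begin{cases}\text{the owner of }v&\text{if the owner insisted,}\\ b&\text{otherwise.}\end{cases}
$$

An auction has one node for each bid, with priority $1$. It also has one node for each allowed answer to each bid. The priority of an answer node is the price, except in a reset, where it is $2k+2+p$.

This is exactly the construction of [2]. There, $u_i$ is the $i$-th lowest bid at the base node $u$, and $u_i^P$ is the answer after which player $P$ selects the edge.

Each base node accounts for at most $1+(k+2)+(2k+2)=3k+5$ nodes. Hence $G'$ has at most $2nd(3k+5)<6nd(k+2)$ nodes. Its priorities lie in $[2k+2+d]$.

We need only the following fact about the components $p$ and $b$.

**Lemma 2.** *Consider a play of $G'$ whose base nodes have first components $v_0,v_1,\dots$*

*(a) If both players insist infinitely often, then $\limsup_i\Gamma(v_i)$ is good for the winner.*

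*(b) Otherwise, the largest number that occurs infinitely often as a price or as a value $\lambda(v_i)$ is good for the winner. In particular, a player who is alone in insisting infinitely often loses.*

*Proof.* The component $b$ records who insisted last. So there are infinitely many resets exactly when both players insist infinitely often.

In that case, cut the play just before each reset. Each reset after the first has priority $2k+2+p$, where $p$ is the largest $\Gamma$-value in the preceding block. Reset priorities exceed all others, which gives (a).

Otherwise, from some point on every answer node has its price as its priority. The extra priority $1$ and the price $0$ do not affect the maximum, since $\lambda\ge1$. This gives the first sentence of (b). For the second, note that insisting costs $\exists$ the price $2k+1$. The only larger value is $2k+2$, which occurs exactly when $\forall$ insists. ∎

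## 3. Saturated subgraphs

Call the two players Eve and Adam, in either order.

Let $S$ be a nonempty finite directed graph without dead ends, with parallel edges allowed. Let $\pi:S\to(V,E)$ be a graph homomorphism. A node $x$ of $S$ belongs to the owner of $\pi(x)$. A *lift at $x$* of an edge $e\in E$ is an edge of $S$ that leaves $x$ and has image $e$. Assume:

**(S1)** At each Adam node $x$, every edge leaving $\pi(x)$ has a lift.

Call a subgraph $X\subseteq S$ *saturated* if it is nonempty, has no dead ends, and contains

- at each of its Eve nodes, all outgoing edges of $S$;
- at each of its Adam nodes, all outgoing edges of $S$ whose image lies in $\pi(X)$.

So if Adam uses an edge of $G$ anywhere in $X$, he uses all its lifts at all copies of its source in $X$.

**Lemma 3.** *If Adam wins $G$ from some vertex of $\pi(S)$, then $S$ has a strongly connected saturated subgraph $X$ such that $\pi(X)$ favours Adam.*

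Passing to ever smaller traps goes back to McNaughton [9] and Zielonka [10]. An invariant resembling saturation appears in the study of Muller games by Grinshpun, Phalitnonkiat, Rubin and Tarfulea [11]. The proof below is self-contained.

*Proof.* For a subgraph $D$ of $(V,E)$ without dead ends, let $G|D$ be the game in which both players must move along $D$. Plays are judged as in $G$, so fair edges outside $D$ still count. Taking moves away from Eve cannot hurt Adam:

> $(*)$ Suppose $D'\subseteq D$ has no dead ends and contains all edges of $D$ that leave Adam vertices of $D'$. If Adam wins $G|D$ from a vertex of $D'$, then he wins $G|D'$ from that vertex.

Call a saturated subgraph $X$ a *candidate* if Adam wins $G|\pi(X)$ from some vertex. By (S1) and $(*)$, $S$ itself is a candidate. Choose an inclusion-minimal candidate $X$, and put $D=\pi(X)$.

*Step 1. If a strategy $\tau$ of Adam wins $G|D$ from a vertex $u$, then every edge of $D$ lies on a play from $u$ that follows $\tau$.*

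Let $D'\subseteq D$ be the union of these plays. Let $X'$ consist of the nodes and edges of $X$ with image in $D'$, so that $\pi(X')=D'$.

At an Eve vertex of $D'$, all outgoing edges of $D$ lie in $D'$. Hence the Eve nodes of $X'$ keep all their outgoing edges. At an Adam node of $X'$, all lifts of edges of $D'$ lie in $X$, and so in $X'$. By (S1) there is at least one such lift.

Thus $X'$ is saturated, and $\tau$ shows that it is a candidate. By minimality $X'=X$, so $D'=D$.

*Step 2. Adam wins $G|D$ from every vertex, and $D$ favours Adam.*

Fix $\tau$ and $u$ as in Step 1. Finite prefixes do not affect the winner of a play, so after any finite play from $u$ that follows $\tau$, the continuation of $\tau$ is again winning. By Step 1, every vertex of $D$ is reached by such a play. This proves the first assertion.

Step 1 also applies to the continuations. So every such finite play can be extended, still following $\tau$, to traverse any prescribed edge of $D$. Prescribe the edges cyclically. The resulting play follows $\tau$ and traverses every edge of $D$ infinitely often. Hence $D$ favours Adam.

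*Step 3. $X$ is strongly connected.*

Let $B$ be a bottom component of $X$. It keeps all edges of $X$ that leave its nodes, so it is saturated. At an Adam node $x$ of $B$, every edge of $D$ leaving $\pi(x)$ has a lift. This lift lies in $X$ by saturation, and hence in $B$. By Step 2 and $(*)$, applied to $\pi(B)\subseteq D$, the subgraph $B$ is a candidate. By minimality $B=X$. ∎

## 4. Proof of Theorem 1

Fix $v\in V$. By (F1), one player has a positional strategy $\sigma$ that wins $G'$ from $(v,1,\exists)$. Call this player Eve, whether it is $\exists$ or $\forall$, and call the other Adam. It suffices to show that Eve wins $G$ from $v$.

From now on, *good* means good for Eve. In both assignments of roles, the price at which Adam insists exceeds $2k$ and is the largest good price in the game.

### The graph of the strategy

At each base node where Adam bids, $\sigma$ accepts some bid, because the highest bid cannot be raised. Forbid Adam to bid more than the least bid that $\sigma$ accepts there.

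Consider the rounds in which Eve follows $\sigma$ and Adam obeys this restriction. The nodes of $S$ are the base nodes reachable from $(v,1,\exists)$ by such rounds. The edges of $S$ are all such rounds starting at these nodes. The map $\pi$ sends a base node to its first component, and a round to the edge it selects.

The graph $S$ has no dead ends. It satisfies (S1), because Adam may select any edge when there is no auction or when his bid is accepted. It has two further properties.

**(S2)** At an Eve node $x$ where she does not insist, every fair edge leaving $\pi(x)$ has a lift.

Indeed, Adam can raise and select that edge.

**(S3)** Every edge of $S$ with a good price $q\ge2$ has a *companion*: an edge with the same source and price $q-1$. If the source is an Adam node, the image of the companion is a fair edge.

Indeed, the given edge is an auction in which Adam selects. At an Eve node, he raised her bid $q-1\ge1$, and he can accept it instead. At an Adam node, $q$ is the least bid that $\sigma$ accepts. He can bid $q-2$ instead, and Eve then raises to $q-1$ and selects a fair edge.

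Now let $Y$ be any strongly connected subgraph of $S$ with at least one edge. Write $\operatorname{top}(Y)$ for the largest of the prices of its edges and the $\lambda$-values of its nodes. Say that a player *insists in* $Y$ if that player insists in some round that is an edge of $Y$.

Some play following $\sigma$ reaches $Y$, stays there, and traverses each edge of $Y$ infinitely often. Eve wins this play, so Lemma 2 gives:

**(T1)** If Eve insists in $Y$, then so does Adam, and $\max\Gamma(\pi(Y))$ is good.

**(T2)** If Adam does not insist in $Y$, then $\operatorname{top}(Y)$ is good.

### Checking saturated subgraphs

**Lemma 4.** *If $X\subseteq S$ is strongly connected and saturated, then $D=\pi(X)$ favours Eve.*

*Proof.* By (S2) and saturation, Eve is fair in $D$ unless she insists in $X$.

**Case 1: Adam is not fair in $D$.** If Eve is fair, then $D$ favours her. Otherwise she insists in $X$, so $\max\Gamma(D)$ is good by (T1). Again $D$ favours her.

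**Case 2: Adam is fair in $D$.** Then the companions of edges of $X$ lie in $X$. At Eve nodes this is immediate from saturation. At Adam nodes, the image of a companion is a fair edge and therefore lies in $D$, so saturation applies again.

Put $\ell=\max\lambda(D)$. We claim that *no good price in $X$ exceeds $\ell$.*

Suppose that the largest good price in $X$ is $q>\ell$. Then $q\ge2$. Delete all edges of price $q$ from $X$. Their companions remain, so no dead end appears. Let $B$ be a bottom component of the remaining graph.

Since $X$ is strongly connected, it has a path that starts in $B$ and uses a deleted edge. The first deleted edge on this path has its source in $B$. Its companion, of price $q-1$, therefore lies in $B$.

The number $q-1$ is not good, and all good prices and all $\lambda$-values in $B$ are less than $q$. Hence $\operatorname{top}(B)$ is not good. Moreover, Adam does not insist in $B$, since that would be a good price of at least $q$. This contradicts (T2) and proves the claim.

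As $\ell\le2k$, the claim shows that Adam does not insist in $X$. By (T1), neither does Eve, so both players are fair in $D$. By (T2), $\operatorname{top}(X)$ is good, and the claim then forces $\operatorname{top}(X)=\ell$. So $\ell$ is good, and $D$ favours Eve. ∎

By Lemmas 3 and 4, Adam does not win $G$ from $v$. By (F2), Eve does. This proves Theorem 1. ∎

## 5. Two variants from the same proof

Lemma 3 uses only that the winner of a play depends on the set of edges traversed infinitely often. So it still holds if we change the rule for plays in which neither player is fair.

**The linear reduction.** Suppose that $\forall$ wins all such plays. These are the fair parity/$\bot$ games of [1, 2]. Drop $p$ and $b$, and give every answer node its price as its priority. Remove the bid $2k+2$, so that $\forall$ insists by bidding $2k$. The resulting parity game has at most $n(3k+3)$ nodes and priorities in $[2k+1]$, which are the bounds in [2].

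This game has the same winner as $G$ at every vertex. Properties (S1)–(S3) hold as before, and now $\operatorname{top}(Y)$ is good for every $Y$. The two cases of Lemma 4 go as follows.

- In Case 1, if Eve is $\forall$, then $D$ favours her because Adam is not fair. If Eve is $\exists$, she cannot insist in $X$, since $\operatorname{top}(X)$ would then be $2k+1$. So she is fair, and $D$ favours her.
- In Case 2, the deletion argument shows that $\operatorname{top}(X)=\ell$, which is good. The price at which Eve insists is at least $2k\ge\ell$ and is not good, so it does not occur in $X$. Hence she is fair, and $D$ favours her.

**Muller conditions for mutually unfair plays.** Suppose instead that these plays are decided by an arbitrary condition $\beta$ on the set of vertices seen infinitely often. Examples are Rabin, Streett and Emerson–Lei conditions.

Drop $p$ and $b$ from $G'$, and take Lemma 2 as the definition of the winner, with $\beta$ deciding case (a). This gives a Muller game without fairness constraints on at most $n(3k+5)$ nodes.

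This game also has the same winner as $G$ at every vertex. By (F2), its winner has a finite-memory winning strategy $\sigma$. Take the nodes of $S$ to be the reachable pairs of a vertex and a memory state of $\sigma$. Section 4 then applies unchanged, with "$\beta$ declares Eve the winner" in place of "$\max\Gamma$ is good".

The conclusion of [2] anticipates extensions of this kind for both objectives. This remark covers the objective for mutually unfair plays only.
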